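\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\om}{\Omega}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\ddbar}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\he}{\hat e}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Scal}{\operatorname{Scal}}

\title[Gap Theorems for Bergman Metrics]{Gap Theorems for Extremal and Einstein Bergman Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

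\begin{document}

\begin{abstract}
Let $\om\subset\C^n$, $n\ge2$, be a simply connected pseudoconvex domain with complete Bergman metric and one smooth strongly pseudoconvex boundary point. We prove that if this metric is extremal, and its holomorphic sectional curvature is within a dimensional constant of that of the ball, then $\om$ is biholomorphic to the ball. Nothing is assumed about the rest of the boundary. For $n\ge3$, simple connectivity can be dropped and the curvature bound is needed only outside a compact set, provided that the metric is Gromov hyperbolic and its injectivity radius tends to infinity. This gives a form of Cheng's conjecture that requires neither boundary regularity nor any decay of the curvature. The proof rests on an exact moment identity for the Bergman representative map and an estimate of the extent to which this map fails to be injective.
\end{abstract}

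\maketitle

\section{Introduction}

Let $\om\subset\C^n$, $n\ge2$, be a domain with Bergman kernel $K$ and Bergman metric $g_B$. Yau \cite{Yau} asked for which domains $g_B$ is complete and K\"ahler--Einstein. Among smoothly bounded pseudoconvex domains the only example, up to biholomorphism, is the unit ball $\B$. The strongly pseudoconvex case is Cheng's conjecture, proved by Fu--Wong \cite{FW}, Nemirovski--Shafikov \cite{NS} and Huang--Xiao \cite{HX}. The general case was completed recently by Hsiao--Huang--Li \cite{HHL} and Hsiao--Huang--Li--Shao \cite{HHLS}. These proofs pass through the CR geometry of the whole boundary.

Much less is known when the boundary is not smooth. A non-homogeneous example in $\C^4$ has been proposed by Bakkacha, but it has no strongly pseudoconvex boundary point; see \cite[\S1.1]{HHLS}. If there is one such point, then Ebenfelt and Ganguly \cite{EG} proved that $g_B$ is K\"ahler--Einstein as soon as it is extremal, that is, as soon as the $(1,0)$-gradient of its scalar curvature is holomorphic. For constant scalar curvature and $n\ge3$ this was shown independently by Li and Liu \cite{LL}. It remains to decide whether such a domain is the ball. We prove that it is, under an open condition on the curvature and a condition on the topology.

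Scale $g_B$ so that the ball has holomorphic sectional curvature $-1$. We call $g_B$ \emph{$\eps$-pinched} on a set if its holomorphic sectional curvatures there lie in $[-1-\eps,-1+\eps]$. We call $g_B$ \emph{tame} if it is Gromov hyperbolic and its injectivity radius tends to infinity outside compact sets. With a constant $\eps_n>0$ depending only on $n$, we consider two conditions:
\begin{enumerate}[label=\textup{(\Alph*)}]
\item $\om$ is simply connected and $g_B$ is $\eps_n$-pinched on $\om$;
\item $n\ge3$, $g_B$ is tame, and $g_B$ is $\eps_n$-pinched outside a compact subset of $\om$.
\end{enumerate}
Small smooth perturbations of the ball satisfy (A) \cite{GK}, and for $n\ge3$ all bounded strongly pseudoconvex domains satisfy (B). The results below hold for a suitable choice of $\eps_n$. Domains may be unbounded unless we say otherwise.

\begin{theorem}\label{thm:main}
Let $\om\subset\C^n$, $n\ge2$, be a pseudoconvex domain with complete Bergman metric and with a smooth strongly pseudoconvex boundary point. Assume \textup{(A)} or \textup{(B)}. Then $g_B$ is extremal if and only if $\om$ is biholomorphic to $\B$.
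\end{theorem}

The boundary point enters only through \cite{EG}, which shows that the Bergman invariant $\cB=\det g_B/K$ is identically equal to its value on the ball,
\[
C_n=\frac{(n+1)^n\pi^n}{n!}.
\]
Theorem~\ref{thm:main} therefore follows from two statements that do not mention the boundary. The first is a pointwise analogue of the Miyaoka--Yau inequality. Let $\cE$ be the difference between the curvature tensor of $g_B$ and the tensor of constant holomorphic sectional curvature $-1$.

\begin{theorem}\label{thm:A}
Suppose that $g_B$ is complete, that $\cB$ is a constant $c$, and that \textup{(A)} holds. Then
\[
\sup_\om|\cE|^2\le C\,(C_n-c),
\]
where $C$ depends only on $n$. In particular $c\le C_n$, with equality if and only if $\om$ is biholomorphic to $\B$.
\end{theorem}

The second allows arbitrary geometry and topology on a compact set.

\begin{theorem}\label{thm:B}
Suppose that $g_B$ is complete, that $\cB$ is a constant $c$, and that \textup{(B)} holds. Then $c\le C_n$, with equality if and only if $\om$ is biholomorphic to $\B$.
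\end{theorem}

Recall that the squeezing function $s_\om(z)$ of a bounded domain is the supremum of those $r$ for which some holomorphic embedding $f:\om\to\B$ with $f(z)=0$ has $r\B\subset f(\om)$.

\begin{corollary}\label{cor:sq}
Let $\om\subset\C^n$, $n\ge3$, be a bounded domain such that $s_\om(z)\to1$ as $z\to\partial\om$. If $g_B$ is Gromov hyperbolic and extremal, then $\om$ is biholomorphic to $\B$.
\end{corollary}

On a bounded strongly pseudoconvex domain, $s_\om\to1$ and $g_B$ is Gromov hyperbolic \cite{BB,DGZ,DFW}. Thus the corollary contains the theorem of Huang and Xiao for $n\ge3$. Its proof uses neither Fefferman's expansion nor Chern--Moser theory.

\begin{remark}
We do not settle whether Theorem~\ref{thm:main} holds without (A) or (B), and we do not compute $\eps_n$. In Theorem~\ref{thm:B}, the assumption $n\ge3$ is used only in the last step.
\end{remark}

Here is an outline of the proof. When $\cB$ is constant, the Jacobian of the representative map $F$ centered at $z$ is a multiple of $K(\cdot,z)$. If $c=C_n$, the reproducing property then shows that the image of $F$, counted with multiplicity, has the same volume and second moment as $\B$. Among sets of given volume, the ball has the least second moment. Hence the image can differ from $\B$ only to the extent that $F$ overlaps itself. Suppose that $\cE$ has size $\eps$ in a weighted mean about $z$. We show that the overlap is $O(\eps^{2+2\kappa})$ for some $\kappa>0$, which gives $|\cE(z)|=O(\eps^{1+\kappa})$. Under (A) this forces $\cE=0$. Under (B) it forces $\cE\in L^2$, and a Chern--Weil identity finishes the proof.

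Several ingredients are borrowed. Representative maps are due to Bergman. They are the tool in Lu's theorem on constant curvature \cite{Lu}, and were studied for homogeneous domains by Ishi and Kai \cite{IK}. Yuan \cite{Yuan} used the second moment inequality, at the center of a Reinhardt domain, to characterize the ball by the value of $\cB$; there $F$ is linear and cannot overlap. The weighted estimates of Section~\ref{sec:prelim} are variants of those of Donnelly--Fefferman \cite{DF} and Berndtsson--Charpentier \cite{BC}. The last step combines the identity of Chen and Ogiue \cite{CO} with Gromov's use of a bounded primitive of the K\"ahler form \cite{Gromov}.

Section~\ref{sec:prelim} contains the conventions, the moment identity and the weighted estimates. Section~\ref{sec:chart} compares the Bergman kernel with that of the ball. Section~\ref{sec:overlap} estimates the overlap and the curvature. Theorem~\ref{thm:A} is proved in Section~\ref{sec:A}, and the remaining results in Section~\ref{sec:B}.

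\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Conventions}

Until Subsection~\ref{subsec:end}, we assume that $g_B$ is defined and complete on $\om$ and that $\cB\equiv c$. We put $\gamma=c/C_n$ and
\[
g_{\alpha\bar\beta}=\partial_\alpha\partial_{\bar\beta}\log K,\qquad
\omega_B=\ddbar\log K,\qquad G=\det(g_{\alpha\bar\beta}),\qquad d\mu=G\,dV .
\]
Since $G=cK$, we have $\operatorname{Ric}(g_B)=-g_B$.

Forms of type $(p,q)$ are measured with $(g_{\alpha\bar\beta})$. In particular $f\,dz_1\wedge\dots\wedge dz_n$ has squared $L^2$ norm $\int|f|^2dV$. We regard the Bergman space $A^2$ as a space of $(n,0)$-forms, and write $P$ for the Bergman projection.

Distances $d$, balls $B(w,r)$, gradients, Lipschitz constants and curvatures refer to the Riemannian metric
\[
|v|^2=\frac4{n+1}\,g_{\alpha\bar\beta}v^\alpha\bar v^\beta .
\]
On $\B$ this metric has holomorphic sectional curvature $-1$, and $1-|x|^2=\cosh^{-2}(d(0,x)/2)$. A real $1$-Lipschitz function $f$ satisfies $|\partial f|^2\le1/(n+1)$. We put $e=|\cE|$. At each point, $e$ is comparable to the largest deviation of the holomorphic sectional curvature from $-1$.

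We fix a small number $b>0$, chosen in Section~\ref{sec:overlap}, and set
\[
\eta=b/4,\qquad \theta=1-\eta,\qquad \Lambda_0=\frac{\theta}{4(n+1)}.
\]
We then fix $\eps_0$ much smaller than $\eta$, and finally $\eps_n$. These numbers, the constants $C$ and $\kappa$, and the constants implicit in $\lesssim$ and $O(\cdot)$ depend only on $n$.

The following is Lu's theorem \cite{Lu} in the form that we need.

\begin{lemma}\label{lem:lu}
If $\cE\equiv0$, then $\om$ is biholomorphic to $\B$, and hence $c=C_n$.
\end{lemma}

\begin{proof}
There is a holomorphic, locally isometric covering $\pi:\B\to\om$. Comparing volume forms and polarizing, we get
\[
c\,K(\pi x,\pi y)\det\pi'(x)\,\overline{\det\pi'(y)}=C_nK_\B(x,y).
\]
If $\pi x=\pi x'$, then $K_\B(x,\cdot)$ and $K_\B(x',\cdot)$ are proportional, so $x=x'$.
\end{proof}

\subsection{Representative maps and the moment identity}\label{subsec:moment}

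Fix $z\in\om$. Let $V_k\subset A^2$ be the orthogonal complement of the forms whose $k$-jet at $z$ vanishes. Suppose that $\psi_1\in V_0$ and $\psi_{x_1},\dots,\psi_{x_n}\in V_1$ have the same Gram matrix as $1,x_1,\dots,x_n$ in $L^2(\B)$. The \emph{representative map} is
\[
F=(\psi_{x_1}/\psi_1,\dots,\psi_{x_n}/\psi_1):\{\psi_1\ne0\}\longrightarrow\C^n .
\]
Let $N(\zeta)$ be the number of preimages of $\zeta$, and define the \emph{overlap}
\[
\cO=\int_\B(1-|\zeta|^2)\,(N(\zeta)-1)_+\,dV(\zeta).
\]

\begin{lemma}\label{lem:moment}
There is a constant $\lambda$ with $|\lambda|^2=\gamma$ such that
\begin{equation}\label{eq:jac}
dF_1\wedge\dots\wedge dF_n=\lambda\psi_1 .
\end{equation}
Consequently $F_*(|\psi_1|^2d\mu)=\gamma^{-1}N\,dV$. If $\frac12\le\gamma\le2$, then
\begin{equation}\label{eq:bathtub}
\|\gamma^{-1}N-\mathbf 1_\B\|_{L^1(\C^n)}^2\lesssim\cO+(1-\gamma)_+ .
\end{equation}
\end{lemma}

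\begin{proof}
Choose linear coordinates with $g_{\alpha\bar\beta}(z)=(n+1)\delta_{\alpha\beta}$, so that $K(z,z)=(n+1)^n/c$. Put
\[
F^0_j(w)=\frac1{n+1}\,\partial_{\bar z_j}\log\frac{K(w,z)}{K(z,z)} .
\]
By the reproducing property, $K(\cdot,z)$ and the $F^0_jK(\cdot,z)$ form an orthogonal basis of $V_1$, with squared norms $K(z,z)$ and $K(z,z)/(n+1)$. Since $\|x_j\|^2=\|1\|^2/(n+1)$ on $\B$, the maps $F$ and $F^0$ differ by a unitary matrix. Polarizing $G=cK$ gives
\[
\det DF^0(w)=\frac{c\,K(w,z)}{(n+1)^n}=\frac{K(w,z)}{K(z,z)} .
\]
The squared norm of this function is $1/K(z,z)=\gamma\operatorname{Vol}(\B)$. This proves \eqref{eq:jac}, and the area formula gives the image measure.

It follows that $\int N=\gamma\operatorname{Vol}(\B)$ and $\int|\zeta|^2N=\gamma\int_\B|\zeta|^2$. Hence
\[
\int_{\C^n}(1-|\zeta|^2)(N-\mathbf 1_\B)\,dV=(\gamma-1)\frac{\operatorname{Vol}(\B)}{n+1}.
\]
The integrand is nonpositive outside $\B$. With $Z=\B\cap\{N=0\}$, we obtain
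\[
\int_Z(1-|\zeta|^2)\,dV+(\gamma-1)\frac{\operatorname{Vol}(\B)}{n+1}\le\cO .
\]
The integral is $\gtrsim\operatorname{Vol}(Z)^2$. So $\operatorname{Vol}(Z)^2+|\gamma-1|\lesssim\cO+(1-\gamma)_+$. Since $\|N-\mathbf 1_\B\|_{L^1}=2\operatorname{Vol}(Z)+(\gamma-1)\operatorname{Vol}(\B)$, this gives \eqref{eq:bathtub}.
\end{proof}

\subsection{Weighted estimates for the Bergman projection}

For an $(n,1)$-form $\alpha$, let $Q(\alpha)=\|\db\alpha\|^2+\|\db^*\alpha\|^2$. By completeness, compactly supported smooth forms are dense in the domain of $Q$. If $\iota_f$ is the pointwise adjoint of $\db f\wedge{}$ for a real function $f$, then $|\db f\wedge\alpha|^2+|\iota_f\alpha|^2=|\partial f|^2|\alpha|^2$. Thus, for bounded Lipschitz $f$,
\begin{equation}\label{eq:ims}
\operatorname{Re}Q(\alpha,f^2\alpha)=Q(f\alpha)-\int|\partial f|^2|\alpha|^2d\mu .
\end{equation}

\begin{lemma}\label{lem:gap}
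Let $\varphi$ be smooth on an open set $W$, with $\ddbar\varphi\ge\frac{1-a}{n+1}\omega_B$ and $|\nabla\varphi|\le1+a$. If $a$ is small compared with $\eta$, then $Q(\alpha)\ge\Lambda_0\|\alpha\|^2$ for all $\alpha$ compactly supported in $W$.
\end{lemma}

\begin{proof}
The Bochner--Kodaira inequality with weight $e^{-\varphi}$, applied to $e^{\varphi/2}\alpha$, reads
\[
\|\db\alpha+\tfrac12\db\varphi\wedge\alpha\|^2+\|\db^*\alpha+\tfrac12\iota_\varphi\alpha\|^2\ge\frac{1-a}{n+1}\|\alpha\|^2 .
\]
Hence $\sqrt{(n+1)Q(\alpha)}\ge\bigl(\sqrt{1-a}-\frac{1+a}2\bigr)\|\alpha\|$.
\end{proof}

Given a function $t\ge0$ on $\om$, we write
\[
\delta=\cosh^{-2}(t/2),\qquad \|u\|_a^2=\int|u|^2\delta^{-a}d\mu .
\]

\begin{lemma}\label{lem:agmon}
Suppose that $Q(\alpha)\ge\int\Lambda|\alpha|^2d\mu$ for all $\alpha$, where $\Lambda$ is a function with positive infimum. Let $t$ be $1$-Lipschitz, with $dt=0$ almost everywhere on $\{\Lambda<\Lambda_0\}$. If $u$ is a square integrable $(n,0)$-form supported in $\{\Lambda\ge\Lambda_0\}$, then
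\[
\|u-Pu\|_a\lesssim\min\bigl(\|u\|_a,\|\db u\|_a\bigr),\qquad a=0,\ \theta .
\]
\end{lemma}

\begin{proof}
Since $Q$ is coercive, $u-Pu=\db^*\alpha$ with $\db\alpha=0$. Thus $Q(\alpha,\beta)=\langle u,\db^*\beta\rangle$ for all $\beta$. Let $f=\min(\delta^{-a/2},k)$. Then $|\partial f|^2\le\theta\Lambda f^2$, so $\int|\partial f|^2|\alpha|^2\le\theta Q(f\alpha)$. By \eqref{eq:ims},
\[
\eta\,Q(f\alpha)\le|\langle u,\db^*(f^2\alpha)\rangle|\le2\|fu\|\,Q(f\alpha)^{1/2}.
\]
If $\db u\in L^2$, the middle term is also at most $\Lambda_0^{-1/2}\|f\db u\|\,Q(f\alpha)^{1/2}$. Finally $\|f\db^*\alpha\|\le2Q(f\alpha)^{1/2}$. Let $k\to\infty$.
\end{proof}

\section{Radial charts and comparison with the ball}\label{sec:chart}

\subsection{Admissible data}

We call $(U,t,\chi,\he)$ \emph{admissible at $z$} if the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $U$ is an open neighborhood of $z$ that misses the cut locus of $z$ and contains the minimizing geodesic $[z,w]$ for every $w\in U$. Within distance $5$ of $U$, the injectivity radius is at least $5$ and $e\le\eps_0$.
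\item $t=d(z,\cdot)$ on $U$, and $t\ge d(z,\om\setminus U)$ off $U$. The hypotheses of Lemma~\ref{lem:agmon} hold for $t$ and some $\Lambda$ with $\Lambda\ge\Lambda_0$ on $U$.
\item $\chi:\om\to[0,1]$ is $1$-Lipschitz and supported in $U$. The Borel function $\he:\om\to(0,1]$ equals $1$ where $\chi<1$, and $\he(w)\ge\max_{[z,w]}e$ for $w\in U$.
\end{enumerate}
The \emph{size} of the data is the number $\eps$ given by
\[
\eps^2=\int_\om(\he^*)^2\,\delta^{n+\eta}\,d\mu,\qquad \he^*(w)=\sup_{B(w,2)}\he .
\]
Under (A) we shall simply take $U=\om$, $\chi=1$ and $\he$ constant. This section and the next prove the following estimate.

\begin{proposition}\label{prop:key}
There is $\kappa>0$ such that, for admissible data at $z$ of sufficiently small size $\eps$,
\[
e(z)\lesssim\eps^{1+\kappa}+(1-\gamma)_+^{1/2}.
\]
\end{proposition}

The metric is Einstein. By (a), all derivatives of the curvature are therefore bounded near $U$. Unit balls centered in $U$ have volume $\gtrsim1$ and carry uniform interior elliptic estimates. In particular $\he^2\delta^{n+\eta}\lesssim\eps^2$ on $U$. Define $\delta_1$ and $T$ by
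\[
\delta_1=\eps^{1/(4n)}=\cosh^{-2}(T/2).
\]
Then $\he<1$, and so $\chi=1$, on $U\cap B(z,T+3)$. This set is thus open and closed in $B(z,T+3)$. Using also (b), we conclude that
\begin{equation}\label{eq:core}
\chi=1\ \text{ on }B(z,T+3),\qquad \delta\le\delta_1\ \text{ outside }B(z,T).
\end{equation}

\subsection{The radial chart}

Identify $T_z\om$ with $T_0\B$ unitarily. For $w=\exp_zv\in U$, with $v$ minimizing, put $x(w)=\exp_0v\in\B$. The map $x$ is injective on $U$, and $\delta=1-|x|^2$ there. Parallel transport along the two radial geodesics gives a complex linear isometry $\tau_w:T_w\om\to T_{x(w)}\B$. We view $dx$ and $\tau$ as $1$-forms with values in Euclidean $\C^n$, so that $|\tau(Y)|\gtrsim\delta|Y|$. For a form $\beta$ on $\B$, let $\widetilde\beta(w)=\tau_w^*\beta(x(w))$. This is a smooth form on $U$ of the same type as $\beta$.

\begin{lemma}\label{lem:jacobi}
The following hold on $U$.
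\begin{enumerate}[label=\textup{(\roman*)}]
\item The Hessian of $t$ differs from that of $d(0,\cdot)$ on $\B$, transported by $\tau$, by $O(\he)$. Moreover $\int_U\delta^{n+\eta}d\mu\lesssim1$.
\item $|dx-\tau|\lesssim\he\,\delta^{9/20}$ and $|\nabla dx|\lesssim\delta^{-C}$.
\item Let $\beta$ be fixed in a finite-dimensional $U(n)$-invariant space of smooth forms on $\B$, all of which have pointwise norm $O((1-|x|^2)^{(n+1)/2})$. Then
\[
|\partial\widetilde\beta-\widetilde{\partial\beta}|+|\db\widetilde\beta-\widetilde{\db\beta}|\lesssim\he\,\delta^{(n+1)/2},
\]
with a constant that depends also on $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work in a parallel frame along $[z,w]$ and write $\he=\he(w)$. Let $A(t)$ be the normal Jacobi tensor with $A(0)=0$ and $A'(0)=I$, and let $S=A'A^{-1}$. A subscript $0$ denotes the same object on $\B$. Thus $A_0$ has eigenvalues $\sinh t$ and $2\sinh(t/2)$, with multiplicities $1$ and $2n-2$. By Hessian comparison, $S,S_0\ge0.49$. The Riccati equation gives
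\[
(S-S_0)'=-S(S-S_0)-(S-S_0)S_0+O(\he),
\]
and $S-S_0\to0$ as $t\to0$. Hence $|S-S_0|\lesssim\he\min(t,1)$. It follows that $\det A\lesssim e^{(n+C\eps_0)t}$, which proves (i).

The difference $Y=A^{-1}-A_0^{-1}$ tends to $0$ at $t=0$ and satisfies $Y'=-YS-A_0^{-1}(S-S_0)$. Therefore $|Y|\lesssim\he\,te^{-0.49t}$. The forms $dx$ and $\tau$ agree in the radial direction, and differ by $\tanh(t/2)Y$ on its orthogonal complement. This gives the first estimate in (ii). For the second, differentiate the Jacobi equation. Since the curvature and its derivative are bounded, the second derivatives of $\exp_z$ grow at most exponentially, while $(d\exp_z)^{-1}$ is bounded.

For (iii), let $f(t,\vartheta)$ be the components of $\beta$ in the radially parallel frame, where $\vartheta$ is the angular variable. By $U(n)$-invariance, $|f|+|\partial_\vartheta f|\lesssim\delta^{(n+1)/2}$. Radial derivatives of $\beta$ and $\widetilde\beta$ agree. For a vector $X$ normal to the geodesic, $\nabla_X\widetilde\beta$ has components
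\[
\partial_\vartheta f\cdot A(t)^{-1}X+\Gamma(X)f,\qquad
\Gamma(X)=\int_0^tR\bigl(\partial_s,A(s)A(t)^{-1}X\bigr)\,ds .
\]
As a function of $s\le t$, the matrix $A(s)A(t)^{-1}$ solves the linear equation with coefficient $S(s)$. It is thus bounded by $e^{-0.49(t-s)}$, and by Duhamel's formula it differs from its model by $O(\he\,(t-s)e^{-0.49(t-s)})$. Hence $\Gamma-\Gamma_0=O(\he)$. On a K\"ahler manifold $\partial$ and $\db$ are antisymmetrizations of $\nabla$, so (iii) follows.
\end{proof}

\begin{lemma}\label{lem:interp}
Let $f:B(w,1)\to\C^n$ be holomorphic, where $B(w,1)\subset U$. If $|f-x|+\he\le s\le1$ on this ball, then $|df-\tau|\lesssim s^{0.99}\delta^{-0.01}$ at $w$.
\end{lemma}

\begin{proof}
Since $\tau$ is complex linear, $\db(f-x)=O(s)$. So $d(f-x)$ has $L^q$ norm $O_q(s)$ on $B(w,\frac12)$ for every $q<\infty$. Its derivative is $O(\delta^{-C})$ there. Interpolate between these bounds with $q$ large, and use Lemma~\ref{lem:jacobi}(ii).
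\end{proof}

\subsection{Approximation of the kernel and its derivatives}

Let $\nu=dx_1\wedge\dots\wedge dx_n$ on $\B$. Let $\mathcal P_k\subset L^2(\B)$ be the space of holomorphic polynomials of degree at most $k$. For $v\in\mathcal P_2$, put
\[
s_v=\chi\,\widetilde{v\nu}.
\]
Thus $s_v=v(x)s_1$, and $|s_1|^2=(n+1)^{-n}\delta^{n+1}$ where $\chi=1$. In all estimates, $v$ has norm $O(1)$.

\begin{proposition}\label{prop:approx}
There is a linear isometry $v\mapsto\psi_v$ from $\mathcal P_2$ onto $V_2$ which maps $\mathcal P_k$ onto $V_k$ for $k=0,1$ and satisfies $\|\psi_v-s_v\|_\theta\lesssim\eps$.
\end{proposition}

\begin{proof}
Note that $n+1-\theta=n+\eta$. By Lemma~\ref{lem:jacobi} and (c), we have $\|s_v\|_\theta\lesssim1$ and
\begin{equation}\label{eq:dbar}
|\db s_v|\lesssim\he\,\delta^{(n+1)/2}.
\end{equation}
Put $h_v=Ps_v$. Lemma~\ref{lem:agmon} gives $\|h_v-s_v\|_\theta\lesssim\eps$.

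Let $v$ be homogeneous of degree $k$. We show that $h_v$ is close to $V_k$. Choose $a_k\in C^\infty[0,1]$ with $a_k(r)=(1-r^{-n-k})/(n+k)$ for $r\ge1/16$, and set
\[
\beta_v=a_k(|x|^2)\,v\ \Bigl(\sum_jx_j\partial_{x_j}\Bigr)\lrcorner\,\nu .
\]
Since $a_k(1)=0$, this form has norm $O((1-|x|^2)^{(n+1)/2})$. We have
\[
\partial\beta_v=\bigl(1-\varrho_k(|x|^2)\bigr)v\nu,\qquad \varrho_k=1-ra_k'-(n+k)a_k .
\]
The function $\varrho_k$ is supported in $[0,1/16]$, and $\int_0^1(1-\varrho_k)r^{n+k-1}dr=a_k(1)=0$. Therefore, if $\Phi$ is holomorphic near $\{|x|\le1/4\}$ and $\Phi_k$ is its Taylor term of degree $k$,
\begin{equation}\label{eq:mean}
\int\Phi\,\bar v\,\varrho_k(|x|^2)\,dV=\langle\Phi_k,v\rangle_{L^2(\B)} .
\end{equation}
By Lemma~\ref{lem:jacobi}(iii),
\[
\partial(\chi\widetilde\beta_v)=s_v-\varrho_k(|x|^2)s_v+O(\he\,\delta^{(n+1)/2}),
\]
with an error supported in $U$. For $f\in A^2$ we have $\partial(\chi\widetilde\beta_v)\wedge\bar f=d(\chi\widetilde\beta_v\wedge\bar f)$, which integrates to zero by completeness. So $P$ annihilates the left side, and Lemma~\ref{lem:agmon} gives
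\begin{equation}\label{eq:bump}
\|h_v-P(\varrho_ks_v)\|_\theta\lesssim\eps .
\end{equation}

On $B(z,2)$, elliptic estimates give $h_v=s_v+O(\eps)$ pointwise. Let $y$ be the holomorphic map $(h_{x_j}/h_1)_j$ minus its value at $z$. Then $y=x+O(\eps)$, and by Lemma~\ref{lem:interp} it is a coordinate system on $B(z,1)$. For $f\in A^2$, write $f=\Phi(y)h_1$ there and put $\ell_v(f)=\langle\Phi_k,v\rangle$. This functional depends only on the $k$-jet of $f$ at $z$, so it is represented by some $k_v\in V_k$.

On $B(z,1)$ we have $|s_1|^2d\mu=(1+O(\eps))\,dV(x)$. By \eqref{eq:mean} and Cauchy's estimates for $\Phi$,
\[
|\langle f,\varrho_ks_v\rangle-\ell_v(f)|\lesssim\eps\,\|f\|_{L^2(B(z,1))}.
\]
Hence $P(\varrho_ks_v)-k_v$ is the projection of a form of norm $O(\eps)$ supported in $\overline{B(z,1)}$. With \eqref{eq:bump} and Lemma~\ref{lem:agmon}, this gives $\|k_v-s_v\|_\theta\lesssim\eps$.

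Finally $h_u/h_1=u(y)+O(\eps)$, so
\[
\langle k_u,k_v\rangle=\ell_v(h_u)+O(\eps)=\langle u,v\rangle+O(\eps).
\]
Apply the Gram--Schmidt process to the $k_v$, with $v$ running through the normalized monomials in order of degree. This changes each $k_v$ by $O(\eps)$ in $\|\cdot\|_\theta$. Since $\dim V_k\le\dim\mathcal P_k$, the resulting isometry is onto.
\end{proof}

From now on $F$ is the representative map formed from these $\psi_v$. Summing over the monomials in $\mathcal P_2$, put
\[
E=\he+\delta^{-(n+1)/2}\sum_v|\psi_v-s_v|,\qquad E^*=E+\he^* .
\]
Then
\begin{equation}\label{eq:E}
\int_\om(E^*)^2\delta^{n+\eta}d\mu\lesssim\eps^2,
\qquad
\min(1,E(w))^2\lesssim\int_{B(w,1)}(E^*)^2d\mu\quad(w\in U).
\end{equation}
The first estimate is Proposition~\ref{prop:approx}. The second is clear if $\he=1$ somewhere in $B(w,1)$. Otherwise it is the interior estimate for $\db$, applied to $\psi_v-s_v$ with \eqref{eq:dbar}.

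\section{The overlap of the representative map}\label{sec:overlap}

Let $D=\min(1,|F-x|)$ where $\chi=1$ and $\psi_1\ne0$, and let $D=1$ elsewhere. From
\[
(F_j-x_j)\psi_1=(\psi_{x_j}-s_{x_j})-x_j(\psi_1-s_1)
\]
we get $D\lesssim E$. Consequently
\begin{equation}\label{eq:D}
|\psi_1|^2\lesssim(1+E^2)\,\delta^{n+1}\lesssim\frac{\delta^\theta}{D^2}\,E^2\delta^{n+\eta}.
\end{equation}
We also have
\begin{equation}\label{eq:depth}
\bigl|1-|F|^2-\delta\bigr|\le2D\qquad\text{where }|F|<1 .
\end{equation}
Closeness of $F$ to $x$ would by itself give an overlap of order $\eps^2$ at best, which is not enough. The gain comes from the following lemma, in which \eqref{eq:jac} is used a second time.

\subsection{Injectivity near the boundary}

For small $\rho>0$, let $L=10b\log(1/\rho)$ and
\[
W_\rho=\{w:\rho\le1-|F(w)|^2<2\rho\}.
\]
Call $w\in W_\rho$ \emph{good} if
\begin{equation}\label{eq:good}
\delta(w)\ge\rho^{1+b},\qquad D(w)\le\rho^{1-b},\qquad E\le\rho^{7/8}\ \text{ on }B(w,L).
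\end{equation}
In exponents, $O(b)$ denotes a quantity bounded by a multiple of $b$ that is independent of $b$. We choose $b$ so small that all these quantities are less than $1/100$.

By \eqref{eq:E} and \eqref{eq:core}, $E\le\eps^{3/4}$ on $B(z,T+3)$. Lemma~\ref{lem:interp} then gives
\begin{equation}\label{eq:C1}
|dF-\tau|\le\eps^{1/2}\qquad\text{on }B(z,T).
\end{equation}
Evaluating \eqref{eq:jac} at $z$, we find that $\lambda=1+O(\eps^{1/2})$. In particular $\frac12\le\gamma\le2$.

\begin{lemma}\label{lem:inj}
If $\rho$ and $\eps$ are small, then $F$ is injective on the good points of $W_\rho$.
\end{lemma}

\begin{proof}
Let $w,w'$ be good with $F(w)=F(w')$, and let $I$ be the Euclidean segment from $x(w)$ to $x(w')$. It has length at most $2\rho^{1-b}$. By \eqref{eq:depth}, every $x\in I$ satisfies
\[
1-|x|^2\ge\rho^{1+b},\qquad|1-\langle x,x(w)\rangle|\lesssim\rho^{1-b}.
\]
Thus $I$ lies within distance $4b\log(1/\rho)+C$ of $x(w)$ in the metric of $\B$.

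On $B(w,L)$ we have $\chi=1$, $\psi_1\ne0$ and $\delta=\rho^{1+O(b)}$. By Lemma~\ref{lem:jacobi}(ii),
\begin{equation}\label{eq:chart}
\delta^{-1}|dx-\tau|\lesssim\rho^{13/40-O(b)}
\end{equation}
there. So $x$ distorts lengths by a factor of at most $2$. Lifting geodesics, we see that $x(B(w,L-1))$ contains the ball of radius $(L-1)/2$ about $x(w)$, and hence contains $I$. Along $I$, the real derivative of $F\circ x^{-1}$ is
\[
M\circ\bigl(\tau\circ(dx)^{-1}\bigr),\qquad M=dF\circ\tau^{-1},
\]
and by \eqref{eq:chart} the second factor is $\mathrm{Id}+O(\rho^{13/40-O(b)})$.

The matrix $M$ is complex linear, and $|dF-\tau|\lesssim\rho^{5/6}$ by Lemma~\ref{lem:interp}. Decompose $\C^n$ into $x(w)^\perp$ and $\C\,x(w)$, and write $\xi=(\xi',\xi_n)$ accordingly. At a point $x\in I$, a Euclidean unit vector $\xi$ has length $\lesssim\delta^{-1/2}+|\langle\xi,x\rangle|/\delta$ in the metric of $\B$. This is $\lesssim\rho^{-1/2-O(b)}$ if $\xi_n=0$, and $\lesssim\rho^{-1-O(b)}$ in general. Therefore
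\[
M=\begin{pmatrix}M'&p\\ q&m\end{pmatrix},\qquad
|M'-\mathrm{Id}|+|q|\lesssim\rho^{1/3-O(b)},\qquad|p|\lesssim\rho^{-1/6-O(b)} .
\]
The entry $m$ is controlled by the Jacobian. By \eqref{eq:jac},
\[
\det M'\cdot(m-qM'^{-1}p)=\det M=\lambda\,\psi_1/s_1=1+O(\eps^{1/2}+\rho^{7/8}).
\]
Hence $m=1+O(\eps^{1/2}+\rho^{1/6-O(b)})$.

Now use the norm $\rho^{1/4}|\xi'|+|\xi_n|$ on $\C^n$. In this norm $p$ and $q$ contribute $O(\rho^{1/12-O(b)})$, and $\tau\circ(dx)^{-1}-\mathrm{Id}$ is $O(\rho^{3/40-O(b)})$. So the derivative of $F\circ x^{-1}$ is within $1/2$ of the identity along $I$. Integrating over $I$ gives $x(w)=x(w')$, and thus $w=w'$.
\end{proof}

\subsection{The overlap estimate}

\begin{proposition}\label{prop:overlap}
There is $\kappa>0$ such that $\cO\lesssim\eps^{2+2\kappa}$.
\end{proposition}

\begin{proof}
The chart $x$ maps $B(z,T)$ onto a Euclidean ball. By \eqref{eq:C1} and Lemma~\ref{lem:jacobi}(ii), the derivative of $F\circ x^{-1}$ on this ball is $\mathrm{Id}+O(\eps^{1/2}/\delta_1)$. So $F$ is injective on $B(z,T)$.

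Put $\rho_1=\delta_1^{1/4}$. If $w\notin B(z,T)$ and $1-|F(w)|^2\ge\rho_1$, then $D(w)\gtrsim\rho_1$ by \eqref{eq:core} and \eqref{eq:depth}. By Lemma~\ref{lem:moment}, \eqref{eq:D} and \eqref{eq:E}, the set $\{1-|\zeta|^2\ge\rho_1\}$ therefore contributes $\lesssim\delta_1^{\theta-1/2}\eps^2$ to $\cO$.

Now let $\rho=2^{-k}\rho_1$ with $k\ge1$. By Lemma~\ref{lem:inj}, the shell $\{\rho\le1-|\zeta|^2<2\rho\}$ contributes at most $2\gamma\rho\int|\psi_1|^2d\mu$, the integral being over the points of $W_\rho$ that are not good. We divide these according to the first condition in \eqref{eq:good} that fails.

\emph{Case 1: $\delta<\rho^{1+b}$.} Here $D\gtrsim\rho$ by \eqref{eq:depth}. By \eqref{eq:D} and \eqref{eq:E}, the contribution is
\[
\lesssim\rho^{(1+b)\theta-1}\eps^2\le\rho^{b/2}\eps^2 .
\]

\emph{Case 2: $D>\rho^{1-b}$.} Here $\delta\lesssim D$ by \eqref{eq:depth}, so $\delta^\theta D^{-2}\lesssim D^{-1-\eta}$. The contribution is
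\[
\lesssim\rho^{1-(1-b)(1+\eta)}\eps^2\le\rho^{b/2}\eps^2 .
\]

\emph{Case 3: only the third condition fails.} Then $\delta(w)\lesssim\rho^{1-b}$, and $E>\rho^{7/8}$ at some point of $B(w,L)$. This point can be taken in $U$, since a path from $w$ that leaves $U$ first meets $\{\chi<1\}$. By \eqref{eq:E},
\[
1\lesssim\rho^{-7/4}\int_{B(w,L+1)}(E^*)^2d\mu .
\]
Balls of radius $L+1$ have volume $\lesssim\rho^{-O(b)}$ by Bishop's inequality, and $\delta$ varies on them by a factor $\lesssim\rho^{-O(b)}$. By Fubini's theorem, the integral of $\delta^{n+1}$ over the points in this case is $\lesssim\rho^{-7/4+\theta-O(b)}\eps^2$. By the first inequality in \eqref{eq:D}, the contribution is
\[
\lesssim(\rho^{1/4-O(b)}+\rho)\,\eps^2 .
\]

Summing over $k$ gives $\cO\lesssim(\delta_1^{\theta-1/2}+\rho_1^{b/2})\eps^2$. Both $\delta_1$ and $\rho_1$ are positive powers of $\eps$.
\end{proof}

\subsection{From the overlap to the curvature}

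\begin{proof}[Proof of Proposition~\ref{prop:key}]
Near $z$ we use $\zeta=F$ as coordinates. Let $q$ be a homogeneous quadratic polynomial. Since $\psi_q\perp V_1$, we can write
\[
\psi_q=\bigl((\mathcal Lq)(\zeta)+O(|\zeta|^3)\bigr)\psi_1
\]
for a linear map $\mathcal L$ on such polynomials. On $B(z,1)$ we have $E\lesssim\eps$, so $\mathcal L=\mathrm{Id}+O(\eps)$. Let $(q_i)$ be an orthonormal basis of the homogeneous quadratics. Forms orthogonal to $V_2$ vanish to third order at $z$. Hence a K\"ahler potential for $g_B$ near $z$ is
\[
\log\Bigl(1+(n+1)|\zeta|^2+\operatorname{Vol}(\B)\sum_i|\mathcal Lq_i(\zeta)|^2+O(|\zeta|^5)\Bigr).
\]
If $\mathcal L$ is unitary, this agrees through order four with the potential of the ball. Thus
\begin{equation}\label{eq:curv}
e(z)\lesssim\|\mathcal L\mathcal L^*-\mathrm{Id}\|=\sup_{\|q\|=1}\bigl|\|\mathcal Lq\|^2-1\bigr| .
\end{equation}

Fix $q$ with $\|q\|=1$. Let $\hat q$ be an extension of $\mathcal Lq|_{2\B}$ to $\C^n$ with supremum and Lipschitz constant $O(1)$, and put
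\[
u=\hat q(F)\,\psi_1-\psi_q .
\]
Then $|u|\lesssim(E+\eps\mathbf 1_U)\delta^{(n+1)/2}$ almost everywhere, so $\|u\|_\theta\lesssim\eps$. On $B(z,T)$ the form $u$ is holomorphic, and its $2$-jet at $z$ vanishes.

Let $\chi_T$ be a $1$-Lipschitz cutoff equal to $1$ on $B(z,T-1)$ and to $0$ outside $B(z,T)$. Then
\[
\|(1-\chi_T)u\|+\|\db(\chi_Tu)\|\lesssim\eps\,\delta_1^{\theta/2}.
\]
By Lemma~\ref{lem:agmon}, $\chi_Tu-P(\chi_Tu)$ satisfies the same bound. This form is holomorphic near $z$, so the $2$-jet of $P(\chi_Tu)$ at $z$ is $O(\eps\delta_1^{\theta/2})$. Pairing with $\psi_q$ is a bounded combination of the jet functionals $\ell_v$. Therefore
\[
\langle u,\psi_q\rangle=\langle P(\chi_Tu),\psi_q\rangle+\langle(1-\chi_T)u,\psi_q\rangle=O(\eps\,\delta_1^{\theta/2}).
\]
After decreasing $\kappa$, we obtain
\[
\int|\hat q|^2\,\gamma^{-1}N\,dV=\|\psi_q+u\|^2=1+O(\eps^{1+\kappa}).
\]
By \eqref{eq:bathtub} and Proposition~\ref{prop:overlap}, the left side is
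\[
\|\mathcal Lq\|^2+O\bigl(\eps^{1+\kappa}+(1-\gamma)_+^{1/2}\bigr).
\]
Now apply \eqref{eq:curv}.
\end{proof}

\section{Simply connected domains}\label{sec:A}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $m=\sup_\om e\lesssim\eps_n$. By Lemma~\ref{lem:lu} we may assume that $m>0$. The sectional curvature is negative, so every exponential map is a diffeomorphism. Fix $z$ and put
\[
U=\om,\qquad t=d(z,\cdot),\qquad\chi=1,\qquad\he=m .
\]
The function $\varphi=2\log\cosh(t/2)$ is smooth and $|\nabla\varphi|\le1$. On the ball it satisfies $\ddbar\varphi=\omega_B/(n+1)$. The proof of Lemma~\ref{lem:jacobi}(i) uses only the curvature bound, and gives $\ddbar\varphi\ge(1-Cm)\,\omega_B/(n+1)$ on $\om$. By Lemma~\ref{lem:gap}, the data are admissible with $\Lambda=\Lambda_0$. Their size is $\lesssim m$.

Applying Proposition~\ref{prop:key} at every $z$, we get
\[
m\le Cm^{1+\kappa}+C(1-\gamma)_+^{1/2}.
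\]
If $\eps_n$ is small, the first term on the right is at most $m/2$. Hence $\gamma<1$ and $m^2\lesssim1-\gamma$.
\end{proof}

\section{Domains pinched outside a compact set}\label{sec:B}

Assume (B). Fix $o\in\om$, let $h=d(o,\cdot)$, and write
\[
(z|w)=\tfrac12\bigl(h(z)+h(w)-d(z,w)\bigr)
\]
for the Gromov product. Constants $C_\om$ may depend on $\om$. For the basic properties of Gromov hyperbolic spaces, see \cite[Chapter III.H]{BH}.

\subsection{Geometry at infinity}

\begin{lemma}\label{lem:infinity}
If $\eps_n$ is small, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\mu(B(y,r))\le C_\om e^{(n+\eta/4)r}$ for all $y$ and $r$.
\item $\omega_B=d\sigma$ for a bounded $1$-form $\sigma$.
\item $Q(\alpha)\ge\int\Lambda|\alpha|^2d\mu$, where $\inf\Lambda>0$ and $\Lambda=\Lambda_0$ outside a compact set.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A minimizing geodesic from $y$ meets the compact set in (B) only during a time interval of length at most $C_\om$. At radius $r\ge1$, the mean curvature of the sphere about $y$ is bounded above by Ricci comparison. It is also at most the mean curvature of the sphere about any intermediate point of the geodesic. Apply the Riccati estimate of Lemma~\ref{lem:jacobi} before and after the exceptional interval. It shows that the volume density in polar coordinates is at most $C_\om e^{(n+C\eps_n)r}$.

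For (ii) and (iii) we first smooth $h$. As $h(y)\to\infty$, choose $r=r(y)\to\infty$ so slowly that on $B(y,10r)$ the metric is pinched and the injectivity radius exceeds $20r$. Let $a_y$ be the point at distance $r$ from $y$ on a minimizing geodesic from $o$ to $y$. By hyperbolicity, every minimizing geodesic from $o$ to $B(y,1)$ passes within $C_\om$ of $a_y$. So on $B(y,1)$,
\[
h=\min_{d(a,a_y)\le C_\om}\bigl(h(a)+d(a,\cdot)\bigr).
\]
In the convex, negatively curved ball $B(y,3r)$, the angle at a point of $B(y,1)$ between $a$ and $a_y$ tends to zero. Hence $h-d(a_y,\cdot)$ has Lipschitz constant $o(1)$ on $B(y,1)$.

By the Riccati estimate, the Hessian of $f=d(a_y,\cdot)$ is within $O(\eps_n)+o(1)$ of the form with eigenvalue $0$ on $\nabla f$, $1$ on $J\nabla f$, and $\frac12$ on their orthogonal complement. Mollify $h$ at the fixed scale $\eps_n$, as in \cite{GW}. The remainder $h-f$ contributes $o(1)$ to the first two derivatives. We obtain a smooth exhaustion function $\tilde h$ which, outside a compact set, has $|\nabla\tilde h|=1+O(\eps_n)$ and a Hessian of the same form up to $O(\eps_n)$. In particular Lemma~\ref{lem:gap} applies to $\tilde h$ there.

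(ii) Outside a compact set, let $\Phi_s$ be the flow of $X=-\nabla\tilde h/|\nabla\tilde h|^2$. It contracts vectors tangent to the level sets of $\tilde h$ exponentially. Choose a smooth function $\ell\ge0$ of $\tilde h$ that vanishes on a large sublevel set, such that $\tilde h-\ell$ is bounded and nondecreasing in $\tilde h$. Put
\[
\Pi(w)=\Phi_{\ell(w)}(w),\qquad\sigma_1(w)=\int_0^{\ell(w)}\Phi_s^*(X\lrcorner\,\omega_B)(w)\,ds .
\]
Then $\Pi^*\omega_B-\omega_B=d\sigma_1$. The form $X\lrcorner\,\omega_B$ annihilates $X$, so the integrand decays exponentially in $s$ and $\sigma_1$ is bounded. The map $\Pi$ has bounded differential and relatively compact image. Since $\omega_B=\ddbar\log K$ has a smooth primitive $\sigma_0$, we may take $\sigma=\Pi^*\sigma_0-\sigma_1$.

(iii) By (ii) and \cite[Theorem~1.4.A]{Gromov}, the Laplacian has a spectral gap on forms of degree $n+1$. Thus $Q(\alpha)\ge\Lambda_1\|\alpha\|^2$ for some $0<\Lambda_1\le\Lambda_0$. Choose $\chi_1^2+\chi_2^2=1$, where $\chi_1$ has compact support, $\chi_2$ is supported where Lemma~\ref{lem:gap} applies, and $|\partial\chi_1|^2+|\partial\chi_2|^2\le\Lambda_1/2$. By \eqref{eq:ims}, the assertion holds with
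\[
\Lambda=\Lambda_1\chi_1^2+\Lambda_0\chi_2^2-|\partial\chi_1|^2-|\partial\chi_2|^2 .\qedhere
\]
\end{proof}

\subsection{Decay of the curvature}

\begin{proposition}\label{prop:decay}
If $c\ge C_n$, then $\cE\in L^2(d\mu)$.
\end{proposition}

\begin{proof}
We may assume that $\cE\not\equiv0$. By real analyticity, $\cE$ then vanishes on no open set. Fix $R$ large, depending on $\om$, and define the positive nonincreasing function
\[
m(s)=1\quad(s<R+2),\qquad m(s)=\sup_{h\ge s}e\quad(s\ge R+2).
\]
For a point $z$ with $H=h(z)$ large, put
\begin{align*}
U&=\{w:(z|w)>R\},& t(w)&=\min\bigl(d(z,w),\,H-R+(h(w)-R)_+\bigr),\\
\he(w)&=m((z|w)),&\chi(w)&=\min\bigl(1,((z|w)-R-1)_+\bigr).
\end{align*}

These data are admissible. The function $(z|\cdot)$ is $1$-Lipschitz, is at most $h$, and is nonincreasing along minimizing geodesics from $z$. So such a geodesic ending at $w\in U$ stays in $U\cap\{h\ge(z|w)\}$, which gives (c). Two such geodesics to $w$ remain within $C_\om$ of each other. For large $R$, the curvature is negative and the injectivity radius is much larger than $C_\om$ near them. Their distance is therefore convex, and they coincide. There are no conjugate points, so (a) holds.

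For (b), note that $t=d(z,\cdot)$ on $U$ and that $t=H-R$ on $B(o,R)$. Also $d(z,\om\setminus U)\le H-R$. Take $\Lambda$ from Lemma~\ref{lem:infinity}(iii), with $R$ so large that $\Lambda=\Lambda_0$ outside $B(o,R)$.

We now estimate the size $\eps(z)$. Let $k\le(z|w)<k+1$, and let $y_k$ be the point with $h=k$ on a minimizing geodesic from $o$ to $z$. By hyperbolicity,
\[
t(w)\ge d(z,w)-2R\ge(H-k)+d(y_k,w)-C_\om .
\]
By Lemma~\ref{lem:infinity}(i), the integral of $\delta^{n+\eta}$ over these $w$ is at most $C_\om e^{-(n+\eta)(H-k)}$. Hence
\begin{equation}\label{eq:size}
\eps(z)^2\le C_\om\sum_{j\ge0}m(H-j-3)^2\,e^{-(n+\eta)j}.
\end{equation}
On $\{(z|w)\ge H/2\}\subset U$ we can use Lemma~\ref{lem:jacobi}(i) instead. This gives
\[
\eps(z)^2\le C\,m(H/2-2)^2+C_\om e^{-nH/2},
\]
where the first constant depends only on $n$.

Let $m_\infty=\lim_{s\to\infty}m(s)\lesssim\eps_n$. Since $\gamma\ge1$, the last estimate and Proposition~\ref{prop:key} give $m_\infty\le Cm_\infty^{1+\kappa}$. For small $\eps_n$ this forces $m_\infty=0$.

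The right side of \eqref{eq:size} therefore decreases to zero. By Proposition~\ref{prop:key} again,
\[
m(H)^2\le o(1)\sum_{j\ge0}m(H-j-3)^2\,e^{-(n+\eta)j}\qquad(H\to\infty).
\]
For integers $k$, put $a_k=m(k)^2e^{(n+\eta/2)k}$. Then $a_k\le1$ for $k\le0$, and $a_H\le o(1)\sup_{k<H}a_k$. So the $a_k$ are bounded, and $|\cE|^2\le C_\om e^{-(n+\eta/2)h}$. This is integrable by Lemma~\ref{lem:infinity}(i).
\end{proof}

\subsection{Completion of the proofs}\label{subsec:end}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose that $c\ge C_n$. Write the curvature form as $\Theta=\Theta_0+\cE$. In a unitary coframe $(\vartheta^j)$, the entry $(\Theta_0)^j_k$ is a constant multiple of
\[
\delta^j_k\sum_l\vartheta^l\wedge\bar\vartheta^l+\vartheta^j\wedge\bar\vartheta^k .
\]
The Einstein equation gives $\tr\cE=0$, and the Bianchi identity gives $\sum_j\cE^k_j\wedge\vartheta^j=0$. Hence $\tr(\Theta_0\wedge\cE)=0$. Also $\tr(\Theta_0\wedge\Theta_0)$ is a constant multiple of $\omega_B^2$. So $\beta=\tr(\cE\wedge\cE)$ differs from $\tr(\Theta\wedge\Theta)$ by such a multiple, and is closed.

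The entries of $\cE$ are primitive $(1,1)$-forms. Thus $\beta\wedge\omega_B^{n-2}$ is a nonzero constant multiple of $|\cE|^2d\mu$. Since $n\ge3$,
\[
\beta\wedge\omega_B^{n-2}=d(\sigma\wedge\beta\wedge\omega_B^{n-3}).
\]
This form and its primitive are integrable, by Proposition~\ref{prop:decay} and Lemma~\ref{lem:infinity}(ii). By completeness the integral vanishes. Hence $\cE=0$, and Lemma~\ref{lem:lu} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $g_B$ is extremal, then \cite[Theorem~1.5]{EG} and its proof show that $\cB=C_n$ wherever $K(z,z)>0$, which here is all of $\om$. Apply Theorem~\ref{thm:A} or Theorem~\ref{thm:B}. The converse is clear.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sq}]
Let $z_j\to\partial\om$. Choose embeddings $f_j$ with $f_j(z_j)=0$ and $r_j\B\subset f_j(\om)\subset\B$, where $r_j\to1$. By monotonicity and Montel's theorem, the Bergman kernels of $f_j(\om)$ converge to $K_\B$ locally uniformly on $\B\times\B$. So the Bergman metrics converge smoothly on compact sets. It follows that $g_B$ is complete, and that as $z\to\partial\om$ the injectivity radius tends to infinity and
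\[
\cE\to0,\qquad\cB\to C_n,\qquad\Scal\to-n,\qquad|\nabla\Scal|\to0,
\]
where $\Scal=\tr_{g_B}\operatorname{Ric}(g_B)$. In particular (B) holds.

On a bounded domain, $g_B$ dominates a multiple of the Euclidean metric. The Euclidean components of the holomorphic field $\nabla^{1,0}\Scal$ thus tend to zero at $\partial\om$, so they vanish. Hence $\Scal\equiv-n$. Since $g^{\alpha\bar\beta}\partial_\alpha\partial_{\bar\beta}\log\cB=-\Scal-n$, the maximum principle gives $\cB\equiv C_n$. Now apply Theorem~\ref{thm:B}.
\end{proof}

\end{document}
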